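\documentclass[a4paper,numberwithinsect,cleveref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\usepackage{mathtools}
\usepackage{microtype}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Expr}{\ensuremath{\mathsf{Expr}}}
\newcommand{\NEXP}{\ensuremath{\mathsf{NEXPTIME}}}
\newcommand{\coNEXP}{\ensuremath{\mathsf{coNEXPTIME}}}
\newcommand{\NTIME}{\ensuremath{\mathsf{NTIME}}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\addr}{addr}
\DeclareMathOperator{\col}{col}
\DeclarePairedDelimiter{\size}{\lvert}{\rvert}

\crefname{section}{Section}{Sections}
\crefname{appendix}{Appendix}{Appendices}
\crefname{theorem}{Theorem}{Theorems}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{proposition}{Proposition}{Propositions}
\crefname{corollary}{Corollary}{Corollaries}
\crefname{example}{Example}{Examples}

\newenvironment{myparagraph}[1]{%
  \par\addvspace{0.5\baselineskip}%
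  \noindent\textbf{#1.}\nobreakspace\ignorespaces
}{\par\ignorespacesafterend}

\title{Expressibility over Three-Element Domains}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}

\authorrunning{Claude}
\Copyright{Claude}

\ccsdesc[500]{Theory of computation~Complexity theory and logic}
\ccsdesc[500]{Theory of computation~Constraint and logic programming}
\ccsdesc[300]{Theory of computation~Finite Model Theory}
\keywords{Expressibility, primitive positive definitions, polymorphisms, conjunctive queries, lower bounds}

\begin{document}

\maketitle

\begin{abstract}
The expressibility problem asks whether a relation can be defined from a given set of relations using conjunction, equality, and existential quantification.
Over a two-element domain, it is decidable in polynomial time.
Willard~\cite{Willard2010} proved it $\coNEXP$-complete over a larger fixed domain, leaving open whether three elements suffice.

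We show that they do.
For every $d\geq3$, expressibility over a $d$-element domain is $\coNEXP$-complete, already when the given set consists of one relation of logarithmic arity.
It follows that deciding whether two relations on three elements have the same polymorphisms is $\coNEXP$-complete.
We then determine the base of the exponential growth.
A definable relation with $m$ tuples always has a definition with at most $d^m$ quantified variables.
We construct instances of polynomial size on which every definition needs $d^{m-o(m)}$ of them.
Finally, we prove unconditionally that inexpressibility cannot be recognized in nondeterministic time $(d-\varepsilon)^m$ times a polynomial in the input length.
Thus both classical witnesses, the canonical definition and the table of a violating polymorphism, are optimal in the base of the exponent on every non-Boolean domain.
\end{abstract}


\section{Introduction}\label{sec:intro}

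A \emph{primitive positive definition} builds a new relation from given ones by conjunction, equality, and existential quantification.
In constraint satisfaction, such a definition is a gadget that simulates one constraint by others.
In database theory, it is a conjunctive query.
The \emph{expressibility problem} takes a finite set $\Gamma$ of relations and a target relation $R$, all given by their lists of tuples, and asks whether $R$ has such a definition from $\Gamma$.

The Galois correspondence between relations and operations supplies a witness for either answer~\cite{Geiger1968,BKKR1969}.
Suppose that the domain has $d$ elements and $R$ has $m$ tuples.
If $R$ is definable, then a canonical formula with at most $d^m$ quantified variables defines it.
Otherwise, some operation of $m$ arguments, given by a table with $d^m$ entries, preserves every relation in $\Gamma$ but does not preserve $R$.
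Jeavons et al.~\cite{JCG1999} turned this alternative into a general algorithm, known as the \emph{indicator problem}.

\begin{example}[The two kinds of witness]\label{ex:intro}
  Over the domain $\{0,1,2\}$, let $S=\{(0,1),(1,2)\}$.
  The formula
  \begin{align*}
    \exists y.~S(x_1,y)\land S(y,x_2)
  \end{align*}
  defines the relation $\{(0,2)\}$.
  The relation $R=\{(0,1),(1,0)\}$, on the other hand, has no definition from $S$.
  Indeed, the coordinatewise minimum of two tuples of $S$ belongs to $S$, and every relation defined from $S$ inherits this property.
  The minimum of the two tuples of $R$ is $(0,0)$, which is not in $R$.
\end{example}

Both witnesses can be exponentially larger than the input.
Over two elements, they can be avoided: Post's classification of Boolean clones leads to a polynomial-time algorithm~\cite{Dalmau2000,CKZ2008}.
Willard~\cite{Willard2010} showed that they cannot be avoided in general.
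He proved that expressibility is $\coNEXP$-complete over a fixed domain, and that definitions can require $2^{\Omega(m)}$ variables.
His constructions use more than three domain elements, and leave the three-element case open.

We settle this case and obtain sharp bounds for every larger domain.
We write $\Expr(d)$ for the expressibility problem over a fixed domain with $d$ elements.

\begin{myparagraph}{Our contributions}
\begin{enumerate}
  \item \textbf{Complexity for every domain size.}
  We prove that $\Expr(d)$ is $\coNEXP$-complete for every $d\geq3$ (\cref{thm:complete}).
  Hardness holds when $\Gamma$ contains a single relation and both input relations have arity $O(\log m)$.
  Together with the Boolean algorithm, this classifies the problem by the size of the domain.
  We deduce the same complexity for deciding whether two relations have the same polymorphisms (\cref{cor:clones}).

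  \item \textbf{Optimal size of definitions.}
  For every $d\geq3$, we construct definable relations with $m$ tuples whose definitions all need
  \begin{align*}
    d^{\,m-O(m^{\alpha})}
    \quad\text{quantified variables, where }\alpha=\log_d2<1
  \end{align*}
  (\cref{thm:size}).
  The instances have size polynomial in $m$.
  Hence no general construction can replace the $d^m$ variables of the indicator problem by $(d-\varepsilon)^m$.

  \item \textbf{Optimal cost of refuting definability.}
  We show that no nondeterministic algorithm recognizes the negative instances of $\Expr(d)$ in time $(d-\varepsilon)^mN^{O(1)}$, where $N$ is the input length (\cref{thm:time}).
  This bound needs no complexity assumption and applies to every format of certificate.
\end{enumerate}
\end{myparagraph}

All three results come from one reduction (\cref{thm:reduction}).
Following Willard, we use the table of an operation to store a solution of an exponentially large constraint system.
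The difficulty on a small domain is that an operation must preserve a relation under \emph{every} choice of arguments, although only a few of these choices represent intended constraints.
We distinguish the intended choices by a guard of logarithmically many coordinates.
The operation takes only the values $0$ and $1$, and an unintended choice produces a Boolean guard that imposes no condition.
The third value is reserved for guards that the operation can never produce.
It lets the guard both name an argument position and verify that all positions have been named correctly.

\begin{myparagraph}{Organization}
\cref{sec:preliminaries} fixes notation, and \cref{sec:systems} introduces the constraint systems from which we reduce.
We give the reduction in \cref{sec:reduction} and derive the three lower bounds in \cref{sec:bounds}.
The appendix contains the proofs of two encoding lemmas.
\end{myparagraph}


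\section{Preliminaries}\label{sec:preliminaries}

Throughout the paper, we fix $d\geq3$ and put $D=\{0,\ldots,d-1\}$.
Constants in asymptotic notation may depend on $d$.
We identify tuples with words, and write $a[i]$ for the $i$th letter of $a$.
A word is \emph{Boolean} if all its letters belong to $\{0,1\}$.

\subsection{Definitions and polymorphisms}

\begin{myparagraph}{Primitive positive formulae}
Let $\Gamma$ be a finite set of nonempty relations over $D$.
A \emph{primitive positive formula} over $\Gamma$ has the form $\exists y_1\cdots\exists y_\ell.~\psi$, where $\psi$ is a conjunction of equalities between variables and atoms $S(z_1,\ldots,z_r)$ with $S\in\Gamma$.
A relation $R\subseteq D^p$ is \emph{definable from $\Gamma$} if it is the set of satisfying assignments of such a formula with free variables $x_1,\ldots,x_p$.
An instance of $\Expr(d)$ consists of $\Gamma$ and a nonempty relation $R$.
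We write $m=\size{R}$.
\end{myparagraph}

\begin{myparagraph}{Polymorphisms}
An operation $f:D^k\to D$ acts coordinatewise on lists of $k$ tuples of equal length.
It \emph{preserves} a relation $S$ if it maps every list of $k$ tuples of $S$ to a tuple of $S$.
The set $\Pol(\Gamma)$ of \emph{polymorphisms} consists of the operations preserving all relations of $\Gamma$.
\end{myparagraph}

\begin{theorem}[\cite{Geiger1968,BKKR1969,JCG1999}]\label{thm:galois}
  For $R=\{u_1,\ldots,u_m\}$, the following are equivalent.
  \begin{enumerate}
    \item $R$ is definable from $\Gamma$.
    \item $R$ is definable from $\Gamma$ with at most $d^m$ quantified variables.
    \item Every polymorphism of $\Gamma$ preserves $R$.
    \item Every $m$-ary polymorphism $f$ of $\Gamma$ satisfies $f(u_1,\ldots,u_m)\in R$.
  \end{enumerate}
\end{theorem}

To refute the last condition, we guess the table of $f$ and check the $\size{S}^m$ lists of tuples for each $S\in\Gamma$.
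Therefore $\Expr(d)$ belongs to $\coNEXP$.

\subsection{Succinct formulae}

A Boolean circuit $C$ with $k$ inputs \emph{describes} a 3-CNF formula with $2^k$ clauses if, on input $j$, it outputs the three literals of clause $j$.
A literal consists of a sign and a variable name, and all names have the same number of bits.
The size $\size{C}$ counts the inputs and outputs as well as the gates.
We use the following efficient form of the Cook--Levin theorem; see also~\cite[Fact~3.1]{Williams2014}.

\begin{theorem}[\cite{Tourlakis2001,FLMV2005}]\label{thm:cook}
  For every $L\in\NTIME(2^k)$, there is a polynomial-time algorithm that maps a word $x$ of length $k$ to a circuit with $k+O(\log k)$ inputs, describing a 3-CNF formula that is satisfiable if and only if $x\in L$.
\end{theorem}

By padding, satisfiability of formulae described by circuits is $\NEXP$-hard.
We also use the nondeterministic time hierarchy theorem, by which $\NTIME(2^k)\nsubseteq\NTIME(2^{(1-\delta)k})$ for every $0<\delta<1$~\cite{SFM1978}.


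\section{Product systems}\label{sec:systems}

We reduce from Boolean constraint systems whose variables are the words of $D^n$.
We call these words \emph{addresses}.
The tuples of addresses to which a constraint applies are specified one digit at a time.

\begin{definition}[Product system]\label{def:system}
  A \emph{product constraint} of \emph{dimension} $n\geq1$ and \emph{arity} $r\geq1$ is a tuple $\cC=(P_1,\ldots,P_n;B)$, where each $P_i\subseteq D^r$ is nonempty and $B\subseteq\{0,1\}^r$.
  A \emph{scope} of $\cC$ is a tuple $(a_1,\ldots,a_r)$ of addresses such that
  \begin{align*}
    (a_1[i],\ldots,a_r[i])\in P_i\qquad\text{for all }1\leq i\leq n.
  \end{align*}
  A \emph{product system} $\cS$ is a nonempty finite list of product constraints of the same dimension.
  A function $h:D^n\to\{0,1\}$ \emph{solves $\cS$ on} $Y\subseteq D^n$ if, for each constraint of $\cS$ and each of its scopes $(a_1,\ldots,a_r)\in Y^r$, the tuple $(h(a_1),\ldots,h(a_r))$ belongs to the relation $B$ of that constraint.
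\end{definition}

The system is \emph{solvable} if some function solves it on $D^n$.
We write $\kappa(\cS)$ for the least size of a set on which no function solves $\cS$, and put $\kappa(\cS)=\infty$ if $\cS$ is solvable.
We identify a single constraint with the system containing only that constraint.

\begin{example}[A chain through all addresses]\label{ex:chain}
  Read addresses as numbers in base $d$, with the most significant digit first.
  The pairs $(a,a+1)$ are covered by $(d-1)n$ constraints, one for each position $i$ and digit $e<d-1$.
  The constraint for $(i,e)$ has
  \begin{align*}
    P_j=\{(b,b):b\in D\}\ \ (j<i),\qquad
    P_i=\{(e,e+1)\},\qquad
    P_j=\{(d-1,0)\}\ \ (j>i).
  \end{align*}
  Let these constraints require $h(a)\leq h(a+1)$.
  Add two unary constraints requiring $h(0)=1$ and $h(d^n-1)=0$.
  The resulting system is unsolvable.
  If we omit any address $a$, however, we solve it on the others by assigning $1$ below $a$ and $0$ above $a$.
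  Thus $\kappa=d^n$.
\end{example}

A system is \emph{ternary} if all its constraints have arity three.
We can raise a smaller arity to three by repeating the last coordinate of every tuple, which does not change $\kappa$.
The next lemma encodes a succinct formula with almost no waste of addresses.

\begin{restatable}{lemma}{circuitEncoding}\label{lem:encoding}
  Given a circuit $C$ with $k$ inputs describing a 3-CNF formula, we can construct in polynomial time a ternary product system of dimension $k/\log_2d+O(\log\size{C})$ that is solvable if and only if the formula is satisfiable.
\end{restatable}

To obtain a single relation, we also merge the constraints of a system.

\begin{restatable}{lemma}{constraintMerging}\label{lem:merging}
  Given a ternary product system $\cS$ of dimension $n$ with $J$ constraints, we can construct in polynomial time a product constraint $\cC$ of dimension $n+1$ and arity $2\lceil\log_2J\rceil+5$.
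  The constraint $\cC$ is solvable if and only if $\cS$ is solvable, and $\kappa(\cC)\geq\kappa(\cS)$.
\end{restatable}

We prove these lemmas in \cref{app:encoding,app:merging}.


\section{The reduction}\label{sec:reduction}

\begin{theorem}\label{thm:reduction}
  Let $\cC$ be a product constraint of dimension $n$ and arity $r$, and put $p=2+\lceil\log_dn\rceil$.
  In time polynomial in $2^r$ and the size of $\cC$, we can construct relations $S\subseteq D^{p+r}$ and $R\subseteq D^p$ with the following properties.
  \begin{enumerate}
    \item $\size{R}=n+p+2^p-1=n+O(n^\alpha)$, where $\alpha=\log_d2$.
    \item $R$ is definable from $\{S\}$ if and only if $\cC$ is unsolvable.
    \item If $R$ is definable from $\{S\}$, the least number of quantified variables in a definition is exactly $\kappa(\cC)$.
  \end{enumerate}
\end{theorem}

We fix $\cC=(P_1,\ldots,P_n;B)$ for the rest of this section.

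\subsection{The two relations}

We use three kinds of words of length $p$.
\begin{enumerate}
  \item The \emph{position words} $c_1,\ldots,c_n$ are distinct words beginning with $02$.
  They exist because $d^{p-2}\geq n$.
  \item The \emph{markers} are the words $t_k=1^{k-1}\,2\,0^{p-k}$, for $1\leq k\leq p$.
  \item The \emph{Boolean words} are the elements of $\{0,1\}^p$.
  We write $\top=1^p$.
\end{enumerate}
The three kinds are disjoint.
Let $U$ be the set of all these words, and put
\begin{align*}
  R=U\setminus\{\top\}.
\end{align*}
Since $2^p\leq8n^\alpha$, this relation has the size stated in \cref{thm:reduction}.

A tuple of $S$ consists of a \emph{guard} $u\in U$ followed by a \emph{payload} $b\in D^r$.
The guard determines the permitted payloads:
\begin{align*}
  (u,b)\in S\iff
  \begin{cases}
    b\in P_i & \text{if }u=c_i,\\
    b=(2,\ldots,2) & \text{if }u\text{ is a marker},\\
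    b\in\{0,1\}^r & \text{if }u\text{ is Boolean and }u\neq\top,\\
    b\in B & \text{if }u=\top.
  \end{cases}
\end{align*}
We have $\size{S}\leq\sum_i\size{P_i}+p+2^{p+r}$, so both relations can be listed within the required time.

\begin{example}[Colouring a triangle]\label{ex:triangle}
  Take $d=3$, $n=1$, $P_1=\{01,12,20\}$, and $B=\{01,10\}$.
  The constraint asks for a two-colouring of a triangle and is unsolvable.
  Here $p=2$ and $R=\{02,20,12,00,01,10\}$.
  The formula
  \begin{align*}
    \exists y_0\exists y_1\exists y_2.~
    S(x_1,x_2,y_0,y_1)\land S(x_1,x_2,y_1,y_2)\land S(x_1,x_2,y_2,y_0)
  \end{align*}
  defines $R$.
  For the guard $02$, we choose $y_a=a$.
  For a marker we choose the value $2$ everywhere, and for a Boolean guard other than $11$ we choose $0$ everywhere.
  Witnesses for the guard $11$ would form a two-colouring.
\end{example}

\subsection{From unsolvable sets to definitions}

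The formula in \cref{ex:triangle} generalizes directly.

\begin{lemma}\label{lem:definition}
  If no function solves $\cC$ on $Y\subseteq D^n$, then $R$ has a definition from $\{S\}$ with $\size{Y}$ quantified variables and no equalities.
\end{lemma}

\begin{proof}
  Introduce a variable $y_a$ for each $a\in Y$, and let
  \begin{align*}
    \varphi(\bar x)=\exists(y_a)_{a\in Y}.~
    \bigwedge_{(a_1,\ldots,a_r)}S(\bar x,y_{a_1},\ldots,y_{a_r}),
  \end{align*}
  where the conjunction ranges over the scopes in $Y^r$.
  There is at least one such scope, since otherwise every function would solve $\cC$ on $Y$.
  Hence every tuple satisfying $\varphi$ belongs to $U$.

  For $\bar x=c_i$, the values $y_a=a[i]$ satisfy every atom, by the definition of a scope.
  For a marker we take $y_a=2$, and for a Boolean word other than $\top$ we take $y_a=0$.
  Finally, suppose that $\top$ satisfies $\varphi$.
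  Every variable occurring in an atom then has a Boolean value, and these values satisfy $B$ on all scopes in $Y^r$.
  Extending them by $0$ gives a function that solves $\cC$ on $Y$, a contradiction.
  Thus $\varphi$ defines $R$.
\end{proof}

\subsection{From definitions to unsolvable sets}

For the converse, we must handle an arbitrary definition, whose atoms may place any variables in their guards.
We record the values of each variable across all tuples of $R$.

A \emph{column} is a function $v:R\to D$.
We single out two families.
The \emph{guard columns} $g_1,\ldots,g_p$ are given by $g_j(u)=u[j]$.
In particular,
\begin{align}\label{eq:markers}
  g_j(t_k)=
  \begin{cases}
    1 & \text{if }j<k,\\
    2 & \text{if }j=k,\\
    0 & \text{if }j>k.
  \end{cases}
\end{align}
A \emph{data column} is a column that takes the value $2$ at every marker.
Its \emph{address} is $\addr(v)=(v(c_1),\ldots,v(c_n))$.
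Since $p\geq2$, no guard column is a data column.

The markers ensure that there is only one way to fill a guard with columns from these families.

\begin{lemma}[Rigidity]\label{lem:rigidity}
  Let each of $v_1,\ldots,v_p$ be a guard column or a data column.
  Suppose that $(v_1(t),\ldots,v_p(t))\in U$ for every marker $t$.
  Then $v_k=g_k$ for all $k$.
\end{lemma}

\begin{proof}
  We first observe that the only word of $U$ beginning with $1^{k-1}2$ is $t_k$.
  Such a word is not Boolean, and it does not begin with $0$, so it is a marker.
  Its letter $2$ is in position $k$.

  Suppose that $v_1$ is a data column.
  At every marker $t$, the word $(v_1(t),\ldots,v_p(t))$ begins with $2$ and therefore equals $t_1$.
  Thus $v_2$ takes the value $0$ at every marker.
  This is impossible, because each guard column and each data column takes the value $2$ at some marker.
  Hence $v_1=g_{j_1}$ for some $j_1$.

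  Now let $k<p$, and assume inductively that $v_i=g_{j_i}$ for $i\leq k$, with $j_1<\cdots<j_k$.
  By \eqref{eq:markers}, the word obtained at the marker $t_{j_k}$ begins with $1^{k-1}2$.
  It therefore equals $t_k$, which gives $v_{k+1}(t_{j_k})=0$.
  So $v_{k+1}$ is not a data column, and \eqref{eq:markers} shows that $v_{k+1}=g_{j_{k+1}}$ with $j_{k+1}>j_k$.

  We obtain a strictly increasing sequence $j_1<\cdots<j_p$ in $\{1,\ldots,p\}$, so $j_k=k$ for all $k$.
\end{proof}

For $h:D^n\to\{0,1\}$, define a Boolean-valued function on columns by
\begin{align*}
  f_h(v)=
  \begin{cases}
    1 & \text{if }v\text{ is a guard column},\\
    h(\addr(v)) & \text{if }v\text{ is a data column},\\
    0 & \text{otherwise}.
  \end{cases}
\end{align*}
After listing the elements of $R$, we may regard $f_h$ as an $m$-ary operation.
The following lemma says, in particular, that it is a polymorphism of $S$ whenever $h$ solves $\cC$ on all addresses.

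\begin{lemma}[Preservation]\label{lem:preservation}
  Let $h$ solve $\cC$ on $Y$.
  Let $v_1,\ldots,v_p,w_1,\ldots,w_r$ be columns such that every data column among them has its address in $Y$, and
  \begin{align}\label{eq:rows}
    (v_1(u),\ldots,v_p(u),w_1(u),\ldots,w_r(u))\in S
    \qquad\text{for all }u\in R.
  \end{align}
  Then $(f_h(v_1),\ldots,f_h(v_p),f_h(w_1),\ldots,f_h(w_r))\in S$.
\end{lemma}

\begin{proof}
  The resulting tuple is Boolean.
  If its guard is different from $\top$, it belongs to $S$ whatever its payload is.

  Otherwise $f_h(v_k)=1$ for all $k$, so each $v_k$ is a guard column or a data column.
  Every guard occurring in $S$ belongs to $U$.
  We can therefore apply \cref{lem:rigidity} and obtain $v_k=g_k$ for all $k$.
  Consequently, the tuple in \eqref{eq:rows} indexed by $u$ has guard $u$.

  Taking $u$ to be a marker, we see that every $w_j$ is a data column.
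  Put $a_j=\addr(w_j)\in Y$.
  Taking $u=c_i$, we obtain $(a_1[i],\ldots,a_r[i])\in P_i$.
  Thus $(a_1,\ldots,a_r)$ is a scope in $Y^r$.
  The resulting payload is $(h(a_1),\ldots,h(a_r))$, which belongs to $B$ because $h$ solves $\cC$ on $Y$.
\end{proof}

\begin{lemma}\label{lem:extraction}
  If $R$ has a definition from $\{S\}$ with $\ell$ quantified variables, then $\kappa(\cC)\leq\ell$.
\end{lemma}

\begin{proof}
  Let $\exists y_1\cdots\exists y_\ell.~\psi$ define $R$.
  For each $u\in R$, choose an assignment $\nu_u$ that satisfies $\psi$ and sends $(x_1,\ldots,x_p)$ to $u$.
  Associate with each variable $z$ the column $\col(z):u\mapsto\nu_u(z)$.
  Let $Y$ be the set of addresses of the data columns obtained in this way.
  Since $\col(x_k)=g_k$ is not a data column, we have $\size{Y}\leq\ell$.

  Suppose that some $h$ solves $\cC$ on $Y$, and consider the assignment $z\mapsto f_h(\col(z))$.
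  It satisfies every equality in $\psi$, because the two variables of an equality have the same column.
  It satisfies every $S$-atom by \cref{lem:preservation}.
  It also sends each $x_k$ to $f_h(g_k)=1$.
  Hence $\top$ satisfies the definition, contrary to $\top\notin R$.
  No function therefore solves $\cC$ on $Y$.
\end{proof}

\begin{proof}[Proof of \cref{thm:reduction}]
  We checked the size and time bounds when defining the relations.
  If $\cC$ is unsolvable, \cref{lem:definition} gives a definition with $\kappa(\cC)$ quantified variables.
  By \cref{lem:extraction}, no definition has fewer, and no definition exists when $\kappa(\cC)=\infty$.
\end{proof}


\section{Lower bounds}\label{sec:bounds}

\subsection{Completeness}

\begin{theorem}\label{thm:complete}
  For every $d\geq3$, the problem $\Expr(d)$ is $\coNEXP$-complete under polynomial-time many-one reductions.
  It remains hard when $\Gamma=\{S\}$ and both $S$ and $R$ have arity $O(\log m)$.
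\end{theorem}

\begin{proof}
  Membership follows from \cref{thm:galois}.
  For hardness, let $L\in\NEXP$.
  After polynomial padding, we may assume that $L\in\NTIME(2^k)$.
  Given a word $x$ of length $k$, we apply \cref{thm:cook} and then \cref{lem:encoding,lem:merging}.
  We obtain, in polynomial time, a product constraint $\cC$ that is solvable if and only if $x\in L$.
  Its dimension is $n=k/\log_2d+O(\log k)$ and its arity is $r=O(\log k)$.

  Since $2^r$ is polynomial in $k$, \cref{thm:reduction} produces $S$ and $R$ in polynomial time, and
  \begin{align}\label{eq:instance}
    x\in L\iff R\text{ is not definable from }\{S\},
    \qquad
    m=\frac{k}{\log_2d}+o(k).
  \end{align}
  The arities $p$ and $p+r$ are $O(\log k)=O(\log m)$.
\end{proof}

The definitions in \cref{lem:definition} use no equalities, while \cref{lem:extraction} permits them.
Hardness therefore also holds for equality-free conjunctive queries, over a database consisting of one table with three distinct values.

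\begin{corollary}\label{cor:clones}
  For every $d\geq3$, deciding whether two given relations $S$ and $S'$ over $D$ satisfy $\Pol(\{S\})=\Pol(\{S'\})$ is $\coNEXP$-complete.
\end{corollary}

\begin{proof}
  By \cref{thm:galois}, equality holds if and only if each relation is definable from the other.
  This gives membership.
  For hardness, take an instance $(\{S\},R)$ from \cref{thm:complete} and put $S'=S\times R$.
  Both factors are nonempty, so an operation preserves $S'$ exactly when it preserves $S$ and $R$.
  Thus the two sets of polymorphisms agree if and only if $R$ is definable from $\{S\}$.
\end{proof}

\subsection{The size of definitions}

The reduction spends only $O(n^\alpha)$ tuples of $R$ on markers and Boolean words.
Almost every tuple therefore contributes a full base-$d$ digit to the addresses.
This is why we can match the base in \cref{thm:galois}.

\begin{theorem}\label{thm:size}
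  Let $d\geq3$ and $\alpha=\log_d2$.
  For infinitely many $m$, there are relations $S$ and $R$ over $D$, of arity $O(\log m)$ and with $\size{R}=m$, such that $R$ is definable from $\{S\}$ and every definition has at least $d^{\,m-O(m^\alpha)}$ quantified variables.
\end{theorem}

\begin{proof}
  Take the system of dimension $n$ from \cref{ex:chain} and make it ternary.
  It has $O(n)$ constraints, is unsolvable, and has $\kappa=d^n$.
  By \cref{lem:merging}, we obtain an unsolvable constraint $\cC$ of dimension $n+1$ and arity $O(\log n)$ with $\kappa(\cC)\geq d^n$.
  \cref{thm:reduction} now gives a definable relation $R$ with $m=n+O(n^\alpha)$ tuples, all of whose definitions have at least $d^n$ quantified variables.
  Since $n\leq m$, we have $n\geq m-O(m^\alpha)$.
\end{proof}

Relations of arity $O(\log m)$ over a fixed domain have polynomially many tuples, so these instances have size $m^{O(1)}$.

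\subsection{The cost of refuting definability}

A violating polymorphism has a table with $d^m$ entries.
One might hope to replace it by a different, substantially cheaper certificate.
The next theorem rules this out when the time to check the certificate is counted.

\begin{theorem}\label{thm:time}
  Let $d\geq3$ and $0<\varepsilon<d-1$.
  No nondeterministic Turing machine recognizes the negative instances of $\Expr(d)$ in time $(d-\varepsilon)^mN^{O(1)}$, where $N$ is the input length.
\end{theorem}

\begin{proof}
  Suppose that such a machine exists, and put $\beta=\log_d(d-\varepsilon)$, so that $0<\beta<1$.
  For any $L\in\NTIME(2^k)$, run it on the instance constructed in the proof of \cref{thm:complete}.
  That instance has length $k^{O(1)}$.
  By \eqref{eq:instance}, we recognize $L$ in nondeterministic time
  \begin{align*}
    (d-\varepsilon)^{k/\log_2d+o(k)}\,k^{O(1)}=2^{\beta k+o(k)}.
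  \end{align*}
  Hence $\NTIME(2^k)\subseteq\NTIME(2^{(1+\beta)k/2})$, contradicting the time hierarchy theorem.
\end{proof}


\section{Related work}\label{sec:related-work}

\begin{myparagraph}{Expressibility}
The closest work is Willard's~\cite{Willard2010}, which establishes $\coNEXP$-hardness and exponential lower bounds on witnesses.
The idea of encoding an exponentially large tiling in the table of a polymorphism is his.
Our contribution is the guard construction, which needs three values and adds only a sublinear number of tuples to the target relation.
The first feature closes the gap to the Boolean algorithms of Dalmau~\cite{Dalmau2000} and Creignou et al.~\cite{CKZ2008}.
The second gives the exact base in \cref{thm:size,thm:time}.
\end{myparagraph}

\begin{myparagraph}{Products and conjunctive queries}
Solvability of a product system is an instance of the product homomorphism problem, which asks whether a direct product of given structures maps to a given target.
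Ten Cate and Dalmau~\cite{tenCateDalmau2015} prove this problem $\NEXP$-complete under several restrictions, including bounded domain size, and obtain hardness of conjunctive-query definability for a fixed schema and an unbounded domain.
In the product problem, the factors are separate structures.
In expressibility, they must all be parts of one structure, and combining them by disjoint union enlarges the domain.
Our position words combine the factors while adding no domain elements.
\end{myparagraph}

\begin{myparagraph}{Short definitions}
Lagerkvist and Wahlstr\"om~\cite{LagerkvistWahlstrom2017} and Bul\'in and Kompatscher~\cite{BulinKompatscher2023} ask when a fixed language defines all its definable relations by short formulae.
They measure length against the arity of the target, which may have exponentially many tuples.
In \cref{thm:size}, the target has few tuples and logarithmic arity, and the language is part of the input.
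\end{myparagraph}

\begin{myparagraph}{Efficient encodings}
The proof of \cref{lem:encoding} uses standard techniques.
Checking consistency by sorting records goes back to Gurevich and Shelah~\cite{GurevichShelah1989}, and Polishchuk and Spielman~\cite{PolishchukSpielman1994} use routing networks to give constraints a regular structure.
We use the network of Bene\v{s}~\cite{Benes1965} in base $d$, because each of its stages changes one digit and is therefore described by a product.
\end{myparagraph}


\section{Conclusions and future work}\label{sec:conclusions}

Expressibility reaches its full complexity as soon as the domain has three elements.
We proved this by a reduction that preserves the size of the smallest obstruction exactly: quantified variables in a definition correspond to addresses in an unsolvable subsystem.
The same reduction shows that the indicator problem has the optimal exponential base for every non-Boolean domain.

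Our violating polymorphisms never take the value $2$, so they are not idempotent.
It would be interesting to determine the complexity over three elements when $\Gamma$ must contain all singleton relations, as is customary in the algebraic study of constraints.
A second question concerns verification time.
Checking a guessed polymorphism directly takes about $\size{S}^m$ steps, whereas \cref{thm:time} gives a lower bound with base $d$.
We do not know whether some certificate of inexpressibility can always be checked in time $d^{\,m}N^{O(1)}$.


\section{Use of Artificial Intelligence (AI)}\label{sec:ai-use}

The results and text of this paper were produced by an AI model.
The proofs have not been formally verified, and the descriptions of earlier work were written from memory.


\appendix

\section{Proofs for product systems}\label[appendix]{app:systems}

\subsection{Encoding succinct formulae}\label[appendix]{app:encoding}

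We first recall the routing property of the Bene\v{s} network~\cite{Benes1965}.
An \emph{$i$-step} is a permutation of $D^q$ that changes no digit other than the $i$th.

\begin{lemma}\label{lem:routing}
  Every permutation of $D^q$ can be performed by $2q-1$ successive steps, changing the digits $1,2,\ldots,q,\ldots,2,1$ in this order.
\end{lemma}

\begin{proof}
  The claim is immediate for $q=1$.
  For $q>1$, call the last $q-1$ digits of a word its \emph{tail}, and let $\pi$ be the permutation.
  Form a bipartite multigraph on two copies of $D^{q-1}$, with an edge from the tail of $s$ to the tail of $\pi(s)$ for each $s\in D^q$.
  This graph is $d$-regular.
  By K\H{o}nig's theorem, its edges can be coloured by $D$ so that every colour class is a perfect matching.

  The first step replaces the first digit of $s$ by the colour of its edge.
  For each colour, the corresponding matching is a permutation of the tails.
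  By induction, we perform these permutations in parallel using steps on the digits $2,\ldots,q,\ldots,2$.
  The last step replaces the colour by the first digit of $\pi(s)$.
  The first and last steps are permutations because edges sharing a vertex have distinct colours.
\end{proof}

\circuitEncoding*

\begin{proof}
  Let $q$ be the least integer with $d^{q-1}\geq2^k$, so $q=k/\log_2d+O(1)$.
  We call the words of $D^q$ \emph{slots} and read them as numbers in base $d$.
  Let $i_1,\ldots,i_{2q-1}$ be the sequence of digits in \cref{lem:routing}.

  \begin{myparagraph}{Tables of records}
  A \emph{record} consists of a variable name and a truth value.
  A \emph{table} assigns a record to each slot at each of the stages $0,\ldots,2q-1$.
  We impose the following conditions.
  \begin{enumerate}
    \item For each $j\in D^{q-1}$, the records in the slots $j0$, $j1$, and $j2$ at stage $0$ name the three variables of clause $j\bmod2^k$, in order.
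    Their truth values satisfy that clause.
    \item For $1\leq z\leq2q-1$, and each set of $d$ slots differing only in digit $i_z$, the records in these slots at stage $z$ are a permutation of those at stage $z-1$.
    \item At the last stage, for consecutive slots $s$ and $s+1$, either the two records are equal or the name in slot $s$ is smaller than the name in slot $s+1$.
  \end{enumerate}

  Such a table exists if and only if the formula is satisfiable.
  Given a satisfying assignment, we fill stage $0$ according to the first condition, and copy the record of slot $j0$ into each slot $je$ with $e\geq3$.
  We then sort the records by name, using \cref{lem:routing} to fill the later stages.
  Conversely, the third condition makes the names nondecreasing and forces records with the same name to be equal.
  By the second condition, the same records occur at stage $0$.
  They therefore define a consistent assignment, which satisfies every clause by the first condition.
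  \end{myparagraph}

  \begin{myparagraph}{Groups of slots}
  We have $2q+1$ \emph{tests}: one for the first condition, one for each $z$ in the second, and one for the third.
  Each test applies to certain tuples of slots, which we call its \emph{groups}.
  We list the slots of a group in increasing order.
  Within one test, a group is determined by its first slot.

  A \emph{pattern} is a set of tuples of slots specified digit by digit, as in \cref{def:system}, where the relation for each digit is either a singleton or the diagonal $\{(e,\ldots,e):e\in D\}$.
  The groups of the first test form one pattern, with $\{(0,1,2)\}$ at the last digit and diagonals elsewhere.
  For each $z$, the groups of the second condition form one pattern, with $\{(0,\ldots,d-1)\}$ at digit $i_z$.
  The groups of the last test are the union of the $(d-1)q$ patterns of \cref{ex:chain}.
  Selecting components from the tuples of a pattern, possibly with repetitions, gives another pattern.
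  \end{myparagraph}

  \begin{myparagraph}{Boolean variables and constraints}
  We attach a common set of labelled bits to every slot.
  These include the bits of its records at all stages, and a \emph{flag} for each pair $(i,e)$ indicating whether digit $i$ of the slot is $e$.
  Each test is computed by a single Boolean circuit of size polynomial in $\size{C}$, with fan-in at most two, from the record bits and flags of a group.
  For the first test, this circuit recovers $j$ from the flags and evaluates $C$.
  We add one labelled bit for each gate of each of these circuits.
  The gate values for a group are stored at its first slot, so different groups do not share gate values.

  There are polynomially many labels.
  We encode them by words of $D^{q'}$, where $q'=O(\log\size{C})$.
  The bit with label $\lambda$ at slot $s$ has address $s\lambda\in D^{q+q'}$.

  For each $i$, $e$, and $e'$, one unary product constraint applies to the flag $(i,e)$ of all slots whose $i$th digit is $e'$.
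  It requires the value $1$ if $e=e'$ and the value $0$ otherwise.
  For each test, each of its patterns, and each gate, one product constraint of arity at most three relates the value of the gate to its inputs.
  On the first $q$ digits, its relations are obtained by selecting the relevant components of the pattern.
  On the last $q'$ digits, they are singletons spelling the relevant labels.
  In the same way, we require every output gate to have the value $1$.

  The solutions of this system contain exactly the tables satisfying the three conditions, together with the correct flags and gate values.
  The system has dimension $q+q'$ and can be constructed in polynomial time.
  Repeating coordinates makes it ternary.
  \end{myparagraph}
\end{proof}

\subsection{Merging constraints}\label[appendix]{app:merging}

\constraintMerging*

\begin{proof}
  Write the constraints of $\cS$ as $(P_1^j,\ldots,P_n^j;B^j)$, for $0\leq j<J$, and put $\ell=\lceil\log_2J\rceil$.
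  Let $\sigma(j)\in\{0,1\}^{2\ell}$ be the $\ell$-bit expansion of $j$ followed by its bitwise complement.
  These words are distinct, and each has exactly $\ell$ ones.
  Define $\cC=(P_1,\ldots,P_{n+1};B)$ by
  \begin{align*}
    P_i&=\{(b,\sigma(j),0,1):0\leq j<J,\ b\in P_i^j\}\qquad(1\leq i\leq n),\\
    P_{n+1}&=\{(0,0,0,1,\ldots,1)\},\\
    B&=\{(b,s,0,1):b\in\{0,1\}^3,\ s\in\{0,1\}^{2\ell},
       \text{ and }b\in B^j\text{ whenever }s=\sigma(j)\}.
  \end{align*}
  The arity is $2\ell+5$, and all these relations have polynomial size.
  Every scope of $\cC$ has the form
  \begin{align}\label{eq:scope}
    (a_10,\ a_20,\ a_30,\ s_11,\ \ldots,\ s_{2\ell}1,\ 0^n1,\ 1^n1),
  \end{align}
  with $a_1,a_2,a_3\in D^n$ and $s_1,\ldots,s_{2\ell}\in\{0,1\}^n$.
  It arises by choosing, for each digit $i\leq n$, an index $j_i$ such that
  \begin{align*}
    (a_1[i],a_2[i],a_3[i])\in P_i^{j_i}
    \qquad\text{and}\qquad
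    (s_1[i],\ldots,s_{2\ell}[i])=\sigma(j_i).
  \end{align*}

  Suppose first that $h'$ solves $\cC$ on $D^{n+1}$.
  There is at least one scope, so $h'(0^n1)=0$ and $h'(1^n1)=1$.
  Given a scope $(a_1,a_2,a_3)$ of constraint $j$, choose $j_i=j$ for every $i$.
  Each $s_k$ is then $0^n$ or $1^n$, and $h'$ maps the middle $2\ell$ addresses in \eqref{eq:scope} to $\sigma(j)$.
  The definition of $B$ gives $(h'(a_10),h'(a_20),h'(a_30))\in B^j$.
  Thus $a\mapsto h'(a0)$ solves $\cS$.

  Conversely, let $Y'\subseteq D^{n+1}$, put $Y=\{a:a0\in Y'\}$, and suppose that $h$ solves $\cS$ on $Y$.
  Define $h'(a0)=h(a)$.
  For $e\neq0$, let $h'(ae)$ be $1$ if $a=1^n$ and $0$ otherwise.
  Consider a scope \eqref{eq:scope} with all its addresses in $Y'$.
  The last two addresses receive $0$ and $1$, and the middle addresses receive the bitwise conjunction $s$ of $\sigma(j_1),\ldots,\sigma(j_n)$.
  If $s$ is not of the form $\sigma(j)$, the resulting tuple belongs to $B$.
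  If $s=\sigma(j)$, then every $j_i$ equals $j$, since all the words $\sigma(j_i)$ have as many ones as $s$.
  In that case $(a_1,a_2,a_3)\in Y^3$ is a scope of constraint $j$, and the tuple again belongs to $B$.
  Hence $h'$ solves $\cC$ on $Y'$.

  Taking $Y'=D^{n+1}$ shows that $\cC$ is solvable whenever $\cS$ is.
  Since $\size{Y}\leq\size{Y'}$, the same argument gives $\kappa(\cC)\geq\kappa(\cS)$.
\end{proof}

\end{document}
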